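\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\Gb}{\overline G}

\begin{document}

\title[Algebras without a finite basis of identities]
{The least dimension of an algebra without a finite basis of identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A30. Secondary 17A50, 08B05}

\keywords{polynomial identities, finite basis problem, Specht property,
two-dimensional algebras, simple algebras, $T$-space}

\begin{abstract}
We prove that every two-dimensional algebra over a field of characteristic
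zero has a finite basis of polynomial identities. Over every infinite field
we construct a three-dimensional central simple algebra with no such basis,
which answers a question of Drensky. Hence, in characteristic zero, the least
dimension of an algebra without a finite basis of identities is three.
We also show that a two-dimensional algebra of characteristic zero generates
a variety with the Specht property unless it belongs to an explicit family.
Each member of this family generates a variety with continuum many subvarieties.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ and variables $X=\{x_1,x_2,\ldots\}$, and write $\F\{X\}$ for
the free nonassociative algebra without unit on $X$. The polynomials that vanish
under all substitutions from an algebra $A$ are its \emph{identities}. They form
a \emph{$T$-ideal} $\Id(A)$, that is, an ideal preserved by the endomorphisms of
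$\F\{X\}$. We say that $A$ has a \emph{finite basis of identities} if this
$T$-ideal is finitely generated. The variety $\var(A)$ has the
\emph{Specht property} if it and all of its subvarieties can be defined by
finitely many identities.

In characteristic zero, every associative algebra has a finite basis of
identities by a theorem of Kemer \cite{Kemer}, and Iltyakov \cite{Iltyakov}
proved the same for finite-dimensional Lie algebras. General finite-dimensional
algebras behave differently. Polin \cite{Polin} found examples without a finite
basis over finite fields. Mal'tsev and Parfenov \cite{MP} gave a five-dimensional
example in characteristic zero, and L'vov \cite{Lvov} gave a six-dimensional one
over an arbitrary field. Isaev and Kislitsin \cite{IK2013,IK2015} lowered the
dimension to four. In his account of these results, Drensky \cite{DrWeak} asked
whether there are examples of dimension three.

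Shestakov asked whether a finite-dimensional central simple algebra of
characteristic zero can fail to have a finite basis (Dniester Notebook,
Problem~3.103). Isaev and Kislitsin \cite{IKsimple} constructed such an algebra
of dimension seven, and Kislitsin \cite{Kis2023} later found one of dimension six.

For finite algebraic systems the least size of a counterexample is classical.
Lyndon \cite{Lyndon} proved that every two-element system with finitely many
operations is finitely based, and Murskii \cite{Murskii} found a three-element
groupoid that is not; see the survey \cite{DrSurvey}. For two-dimensional linear
algebras of characteristic zero, Giambruno, Mishchenko, and Zaicev \cite{GMZ}
described the possible growth of codimensions. Bases of identities are known in
particular classes. Drensky \cite{DrBicom} treated bicommutative algebras,
Ferreira dos Santos, Kuz'min, and Lopatin \cite{FKL} treated Novikov algebras,
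and Ismailov and Umirbaev \cite{IU} treated the simple right-symmetric algebra.

In this paper we obtain linear counterparts of the theorems of Lyndon and
Murskii. We prove that \emph{every two-dimensional algebra over a field of
characteristic zero has a finite basis of identities}. We also prove that, over
any infinite field, \emph{the central simple algebra $Q=\langle e,v,w\rangle$
with nonzero products
$$
 we=w,\qquad vv=w,\qquad vw=wv=v,\qquad ww=e
$$
has no finite basis of identities}. In characteristic zero, the least dimension
of an example is therefore three, both among all algebras and among central
simple ones. We do not settle dimension two in positive characteristic, or
dimension three over finite fields.

The Specht property can fail already in dimension two. Let $E(p,q,r)$ have
basis $e,f$ and multiplication
\begin{equation}\label{E}
 e^2=0,\qquad ef=pe-f,\qquad fe=pe+f,\qquad f^2=qe+rf.
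\end{equation}
Call an algebra \emph{exceptional} if it is isomorphic to some $E(p,q,r)$ with
$q\ne0$ or $p(r-2p)\ne0$. We prove that, for a two-dimensional algebra $A$ of
characteristic zero, \emph{$\var(A)$ has the Specht property if and only if $A$
is not exceptional}.

Our starting point is a device from \cite[Section~5]{IU}. In the algebra studied
there, a nonzero commutator $z$ and its square form a basis, and substituting
$z$ and $z^2$ turns a multilinear identity into an identity in $z$ alone.
A related substitution occurs in \cite{DrBicom}. We use the pair $z,z^2$ for a
generic element of an arbitrary two-dimensional algebra, and we run the
substitution backwards. Replacing one occurrence of $z^2$ by a new variable
derives a relation in one variable from a relation of smaller degree.
The reduction to one variable relies on the absorption of traces by
skew-symmetric polynomials, a technique due to Razmyslov and Zubrilin
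\cite{Razmyslov,Zubrilin}. As in the examples of \cite{MP,Lvov,IK2013}, the
identities that make $Q$ infinitely based connect the two ends of a long product.

Section~2 collects the facts we need about generic elements and traces.
The finite basis theorem is proved in Section~3, and Section~4 deals with
subvarieties. In Section~5 we study $Q$, and we show that the finite basis
theorem fails if a ternary operation is allowed in addition to the product.

\section{Generic elements and traces}

In Sections 2--4 the field $\F$ has characteristic zero, and $A$ is a
two-dimensional algebra with basis $e,f$. Put $S=\F[a_1,b_1,a_2,b_2,\ldots]$
and identify $x_i$ with $a_ie+b_if\in S\otimes A$. These elements generate the
relatively free algebra $G\cong\F\{X\}/\Id(A)$.

For $u\in G$, the left and right multiplications $L_u,R_u$ on $S\otimes A$
belong to $\Mat_2(S)$. Let $\mathcal M$ be the span of all nonempty products of
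these operators. Let $C\subseteq S$ be the unital algebra generated by the
traces of the elements of $\mathcal M$, and let $C_+$ be its ideal of elements
without constant term. Set $\Gb=CG\subseteq S\otimes A$. Since $\dim A=2$, every
skew-symmetric $S$-bilinear map $g$ on $S\otimes A$ satisfies
\begin{equation}\label{absorb}
 \tr(m)\,g(u,v)=g(mu,v)+g(u,mv)\qquad(m\in\Mat_2(S)).
\end{equation}

An endomorphism $x_i\mapsto u_i$ of $\F\{X\}$, or \emph{substitution}, acts on
$S$ by sending $a_i,b_i$ to the coordinates of the image of $u_i$ in $G$.
Substitutions preserve $G$, $C$, and $\Gb$, and they act diagonally on tensor
products. By a \emph{$T$-space} we mean a substitution-invariant subquotient of
a finite direct sum of tensor products of copies of $\F\{X\}$ and $S$.
A $T$-space is multigraded, its multihomogeneous components are
finite-dimensional, and it is generated by its multilinear elements.
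Finite generation of $T$-spaces is preserved by quotients and extensions.
It is also preserved by tensor products, because generators of the two factors
can be written in disjoint variables.

For a $T$-space $M$, let $M^+$ be the span of all $m(u_1,\ldots,u_n)$, where
$m\in M$ is multilinear and the $u_i$ are monomials, at least one of which has
degree greater than one. This is a $T$-subspace. By induction on the degree,
$M$ is finitely generated if and only if $M/M^+$ vanishes in all large degrees.

\begin{lemma}\label{hilbert}
\textup{(a)} For each $k$, the elements of $C$ in the variables
$x_1,\ldots,x_k$ form a finitely generated algebra.

\textup{(b)} The algebra $C$ and the $C$-module $\Gb$ are generated by elements
of bounded degree.

\textup{(c)} Let $M$ be a subspace of a $T$-space that is invariant under linear
substitutions and has a $C$-module structure compatible with them. If $M$ is
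generated over $C$ in bounded degree, then so is every $C$-submodule $M'$
invariant under linear substitutions.
\end{lemma}

\begin{proof}
We use classical invariant theory; see \cite{Procesi}. The group
$\mathrm{GL}(A)$ acts on the space of tuples $(\mu,x_1,\ldots,x_k)$, where
$\mu\in\operatorname{Hom}(A\otimes A,A)$ and $x_i\in A$. By the first
fundamental theorem, the invariants and the $A$-valued covariants are spanned by
contractions of copies of $\mu$ and the $x_i$. Each of these tensors has exactly
one output. Hence a connected component of a contraction is either a rooted tree
or a cycle with trees attached. A tree is a monomial in the $x_i$, and a cycle
is the trace of a product of multiplications by monomials.

By Hilbert's theorem, the invariants form a finitely generated algebra and the
covariants form a finitely generated module over it. Specializing $\mu$ to the
product of $A$ gives (a), and shows that $\Gb$ is a finitely generated
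$C$-module when only $k$ variables are used.

An irreducible polynomial representation whose Young diagram has at most $k$
rows contains a nonzero element in $x_1,\ldots,x_k$. The diagrams occurring in
$S$ have at most two rows. So the case $k=2$ shows that $C_+/C_+^2$ and
$\Gb/C_+\Gb$ vanish in large degrees, which is (b).

In (c), the module $M$ is a quotient of $C\otimes M_{\le d}$ for some $d$.
Its diagrams therefore have at most $k=d+2$ rows. By (a) and the Hilbert basis
theorem, the part of $M'/C_+M'$ in $k$ variables has bounded degree. Hence all
of $M'/C_+M'$ has bounded degree.
\end{proof}

For a $T$-ideal $\Gamma$ of $G$, let $\Gamma^{\alt}$ be the span of all
$g(u_1,\ldots,u_n)$, where $u_i\in G$ and $g\in\Gamma$ is multilinear and
skew-symmetric in $x_1,x_2$. This is a $T$-ideal contained in $\Gamma$.

\begin{lemma}\label{alt}
The $T$-ideal $\Gamma^{\alt}$ is a $C$-submodule of $\Gb$, generated over $C$
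in bounded degree. It is finitely generated as a $T$-space.
\end{lemma}

\begin{proof}
By \eqref{absorb}, multiplication by $\tr(m)$, $m\in\mathcal M$, maps
$\Gamma^{\alt}$ into $(\Gamma^{\alt})^+$. Thus $\Gamma^{\alt}$ is a
$C$-submodule and $C_+\Gamma^{\alt}\subseteq(\Gamma^{\alt})^+$. Both finiteness
statements now follow from Lemma~\ref{hilbert}.
\end{proof}

Put $I=G^{\alt}$. It contains $x_1x_2-x_2x_1$ and $(x_1x_3)x_2-(x_2x_3)x_1$,
so $G/I$ is commutative and associative. The next lemma is a special case of
the theorem of Sam and Snowden on the category of finite sets and surjections
\cite[Section~8]{SS}. We include the short argument.

\begin{lemma}\label{com}
Every $T$-subspace of $(G/I)\otimes(G/I)$ is finitely generated.
\end{lemma}

\begin{proof}
We may replace $G/I$ by the free commutative associative algebra without unit.
A basis of the multilinear component of degree $n$ of its tensor square is
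indexed by the words of length $n$ in the letters $1,2$ that contain both
letters. The $i$th letter records which factor contains $x_i$. Order the words
of each length lexicographically.

Let $i<j\le n+1$. Rename $x_k$ as $x_{k+1}$ for $k\ge j$, and then substitute
$x_ix_j$ for $x_i$. This inserts a copy of the $i$th letter in position $j$, and
it is a strictly increasing map on words. So the set of leading words of a
$T$-subspace is closed under such insertions.

Write a word as $s^ltw$, where $\{s,t\}=\{1,2\}$ and $l\ge1$. Insertions take it
to $s^{l'}tw'$ whenever $l\le l'$ and $w$ is a subsequence of $w'$. By Higman's
lemma \cite{Higman}, all leading words arise from finitely many of them.
Elements with these leading words generate the $T$-subspace.
\end{proof}

Fix one generic element $z=ae+bf$. A subscript $z$ denotes the part of a space
that involves only this variable, as in $G_z$, $C_z$, and $\mathcal M_z$. Set
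$$
 V=\F[a,b]\otimes A,\qquad c=\det(z,z^2)\in\F[a,b].
$$

\begin{lemma}\label{frame}
We have $\Gb_z=C_zz+C_zz^2$. Every element of $I_z$ has the form
\begin{equation}\label{one-var}
 \sum_i\tau_i\,g_i(z^2,z,u_{i3},u_{i4},\ldots),
\end{equation}
where $\tau_i\in C_z$, $u_{ij}\in G_z$, and each $g_i\in G$ is multilinear and
skew-symmetric in its first two variables. In particular, $I_z\subseteq cV$.
\end{lemma}

\begin{proof}
Put $U=C_zz+C_zz^2$, $L=L_z$, $R=R_z$, and $P=L_{z^2}$. Since $z^2=Lz=Rz$, the
Cayley--Hamilton theorem shows that $L$ and $R$ preserve $U$. In particular,
$Pz=Rz^2\in U$. The linearized Cayley--Hamilton identity
$$
 PL+LP=\tr(P)L+\tr(L)P+\tr(PL)-\tr(P)\tr(L)
$$
now gives $z^2z^2=PLz\in U$. So $U$ is a subalgebra containing $z$, and the
first statement follows. To obtain \eqref{one-var}, express the first two
arguments of a skew-symmetric polynomial through $z$ and $z^2$. Finally,
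$g_i(z^2,z,\ldots)=-c\,g_i(e,f,\ldots)$.
\end{proof}

\section{A finite basis of identities}

Let $K$ be the kernel of the multiplication map $G\otimes G\to G$. Put
$$
 N=(I\otimes_C\Gb)\oplus(\Gb\otimes_CI).
$$
Multiplication induces a map $\pi\colon N\to I$, and in this section $M$ denotes
its kernel. Both $N$ and $M$ are $T$-spaces and $C$-modules. By
Lemmas~\ref{hilbert} and~\ref{alt}, they are generated over $C$ in bounded degree.

\begin{theorem}\label{main}
Every two-dimensional algebra over a field of characteristic zero has a finite
basis of identities.
\end{theorem}

\begin{proof}
By Lemma~\ref{symmetric} below, a multilinear element of $M/M^+$ of large degree
is symmetric. It is therefore the complete linearization of an element in one
variable, and that element is zero by Lemma~\ref{lifting}. So $M$ is a finitely
generated $T$-space. Lemmas~\ref{M-to-K} and~\ref{K-to-Id} then give the theorem.
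\end{proof}

The first lemma is an elementary instance of the relation between presentations
of operads and resolutions of right modules; compare \cite{Fresse}.

\begin{lemma}\label{K-to-Id}
If $K$ is a finitely generated $T$-space, then $A$ has a finite basis of
identities.
\end{lemma}

\begin{proof}
Put $J=\Id(A)$. Multiplication identifies $\F\{X\}\otimes\F\{X\}$ with
$\F\{X\}^2$, which contains $J$. Under this identification,
$$
 K\cong J/\bigl(J\,\F\{X\}+\F\{X\}J\bigr).
$$
Lift finitely many homogeneous generators of $K$ to $J$. By induction on the
degree, the lifts generate $J$ as a $T$-ideal.
\end{proof}

\begin{lemma}\label{M-to-K}
If the $T$-space $M$ is finitely generated, then so is $K$.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of the natural map $C\otimes G\to\Gb$. We first show that
$Z=CZ_0$ for a finitely generated $T$-subspace $Z_0$.

Choose $d\ge2$ with $\Gb=CG_{<d}$. For each multilinear monomial $w$ in
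$x_1,\ldots,x_d$, there is a multilinear element
$$
 r_w=1\otimes w-\sum_i\tau_i\otimes w_i\in Z,
$$
where the $w_i$ are monomials of degree less than $d$. Every monomial $u$ of
degree at least $d$ equals $w(u_1,\ldots,u_d)$ for some $w$ and some monomials
$u_j$. The element $r_w(u_1,\ldots,u_d)$ reduces $1\otimes u$ to tensors whose
second factors have smaller degree than $u$. Hence $Z$ is generated over $C$ by
the substitution instances of the $r_w$ together with
$Z\cap(C\otimes G_{<d})$. The last module is generated in bounded degree by
Lemma~\ref{hilbert}(c). We can therefore take for $Z_0$ the $T$-space generated
by the elements of $Z$ up to a suitable degree.

By right exactness, the map
$$
 I\otimes G=I\otimes_C(C\otimes G)\longrightarrow I\otimes_C\Gb
$$
is surjective, and its kernel is the image of $I\otimes Z_0$. This kernel is a
finitely generated $T$-space by Lemma~\ref{alt}. The same holds with the factors
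interchanged. Thus $N_0=(I\otimes G)\oplus(G\otimes I)$ maps onto $N$ with
finitely generated kernel. It follows that the kernel $M_0$ of the
multiplication map $N_0\to I$ is finitely generated.

The image of $M_0$ in $G\otimes G$ is $K\cap(I\otimes G+G\otimes I)$. The
quotient of $K$ by this image embeds in $(G/I)\otimes(G/I)$, so it is finitely
generated by Lemma~\ref{com}.
\end{proof}

\begin{lemma}\label{symmetric}
Every multilinear element of $H=M/M^+$ of sufficiently large degree is symmetric.
\end{lemma}

\begin{proof}
If $\tau\in C$ and $\kappa\in M$, then $\tau\,\kappa(u_1,\ldots,u_n)$ is a
substitution instance of the product of $\tau$ and $\kappa$ written in disjoint
variables. So $M^+$ is a $C$-submodule, and $H$ is a $C$-module generated in
bounded degree. Since the algebra $C$ is also generated in bounded degree, $H$
coincides with $C_+^2H$ in large degrees.

It is thus enough to consider the class of $\sigma\tau\kappa$, where
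$\sigma,\tau\in C_+$ and $\kappa\in M$ are multilinear in three disjoint
nonempty sets of variables. We show that this class is fixed by the
transposition of any variable $y$ of $\tau$ with any variable $x$ of $\kappa$.
The same then holds with $\sigma$ in place of $\tau$, and these transpositions
together generate the symmetric group.

Write $\tau=\tau(y)$ and $\kappa=\kappa(x)$. The ideal $C_+$ is generated by
traces, so we may assume that $\sigma=\tr(m)$, where $m$ is a nonempty product
of multiplications by monomials. Applying \eqref{absorb} to the skew-symmetric
map $(x,y)\mapsto\tau(y)x-\tau(x)y$, we obtain the following relation in $\Gb$:
\begin{equation}\label{exchange}
 \sigma\bigl(\tau(y)x-\tau(x)y\bigr)
 =\tau(y)\,mx-\tau(mx)\,y+\tau(my)\,x-\tau(x)\,my.
\end{equation}

The map $u\mapsto\kappa(u)$ from $G$ to $N$ extends to a $C$-linear map
$\Gb\to N$. Indeed, $\kappa$ is a sum of tensors, and in each of them $x$ occurs
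in exactly one factor. That factor equals $\theta x$ for a matrix
$\theta\in\Mat_2(S)$ not involving $x$. The map $u\mapsto\theta u$ is $C$-linear.
It sends $\Gb=CG$ into $I$ if the factor lies in $I$, and into $\Gb$ in any case.

Applying this extension to \eqref{exchange} gives
\begin{multline*}
 \sigma\tau(y)\kappa(x)-\sigma\tau(x)\kappa(y)\\
 =\tau(y)\kappa(mx)-\tau(mx)\kappa(y)+\tau(my)\kappa(x)-\tau(x)\kappa(my).
\end{multline*}
Each term on the right is a substitution instance of $\tau\kappa\in M$ in which
one variable is replaced by a monomial of degree at least two. Hence the right
side lies in $M^+$.
\end{proof}

\begin{lemma}\label{lifting}
We have $M_z\subseteq M^+$.
\end{lemma}

\begin{proof}
The space $N_z$ is spanned by tensors with one factor in $I_z$ and the other in
$\Gb_z$. If $c=0$, then $I_z=0$ by Lemma~\ref{frame}, so $M_z=0$. Assume that
$c\ne0$, and let $x$ be a variable different from $z$.

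Write an element $k\in I_z$ in the form \eqref{one-var}, and set
$$
 \widetilde k(x)=\sum_i\tau_i\,g_i(x,z,u_{i3},u_{i4},\ldots).
$$
This element lies in $I$, because $I$ is a $C$-module. It is linear in $x$, and
it satisfies $\widetilde k(z^2)=k$ and $\widetilde k(z)=0$.

Now let $\kappa=\bigl(\sum k_j\otimes u_j,\ \sum u'_j\otimes k'_j\bigr)\in M_z$.
Replacing the $k_j,k'_j\in I_z$ by $\widetilde k_j(x),\widetilde k'_j(x)$, we
obtain an element $\widetilde\kappa(x)\in N$, linear in $x$, with
$$
 \widetilde\kappa(z^2)=\kappa,\qquad \widetilde\kappa(z)=0.
$$
We have $\pi\widetilde\kappa(x)=\theta x$ for some $\theta\in\Mat_2(\F[a,b])$.
Then $\theta z=0$ and $\theta z^2=\pi\kappa=0$. Since $c\ne0$, the elements
$z,z^2$ form a basis over $\F(a,b)$, and so $\theta=0$. Therefore
$\widetilde\kappa(x)\in M$ and $\kappa=\widetilde\kappa(z^2)\in M^+$.
\end{proof}

\section{Identities of subvarieties and the Specht property}

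We write $[x,y]=xy-yx$ and $(x,y,u)=(xy)u-x(yu)$. Longer commutators are
left-normed. We begin with the exceptional algebras.

\begin{prp}\label{exceptional}
Let $A$ be exceptional. Modulo $\Id(A)$, none of the identities
$$
 g_n=\bigl(z,\,[z^2,\underbrace{z,\ldots,z}_{n}],\,z\bigr)=0\qquad(n\ge1)
$$
follows from the others. Hence $\var(A)$ has continuum many subvarieties and
does not have the Specht property.
\end{prp}

\begin{proof}
Let $A=E(p,q,r)$ and $s=pa+qb$. From \eqref{E} we obtain
$$
 z^2=(2pab+qb^2)e+rb^2f,\qquad c=b^2\bigl((r-2p)a-qb\bigr),
$$
$$
 zf=se+(rb-a)f,\qquad fz=se+(rb+a)f,
$$
as well as $ez=b(pe-f)$ and $ze=b(pe+f)$. Therefore
$$
 [z^2,z]=2cf,\qquad [f,z]=2af,\qquad (z,f,z)=-2sz,
$$
and
\begin{equation}\label{gn}
 g_n=-2^{n+1}a^{n-1}cs\,z.
\end{equation}
The condition that $A$ is exceptional says exactly that $cs\ne0$. Let $b^k$ be
the largest power of $b$ dividing $cs$. Then $g_n\notin b^{k+1}V$.

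Put $W=\F[a,b]\,bz+b^2V$. We have $z^2\in2pbz+b^2V\subseteq W$, and the products
$zW$, $Wz$, $WW$ lie in $b^2V$. So every $u\in G_z$ has the form $\lambda z+w$
with $\lambda\in\F$ and $w\in W$. In particular, $zu,uz\in bV$, and the two
coordinates of $u$ are congruent to $\lambda a$ modulo $b$ and to $\lambda b$
modulo $b^2$. By \eqref{gn},
$$
 g_nu\equiv ug_n\equiv0,\qquad g_n(u)\equiv\lambda^{n+4}g_n\pmod{b^{k+1}V}.
$$
Consequently, the one-variable part of the $T$-ideal of $G$ generated by the
$g_n$ with $n\ne m$ lies in $\sum_{n\ne m}\F g_n+b^{k+1}V$. Comparing degrees,
we see that this space does not contain $g_m$.
\end{proof}

For a $T$-ideal $\Gamma$ of $G$, we say that $\Gamma_z$ is \emph{finitely based}
if it lies in the $T$-ideal generated by finitely many of its elements. In the
next two lemmas $\F$ is algebraically closed. We use the standard fact that
$\F[a,b]$ is a finite module over a graded subalgebra whose homogeneous elements
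of positive degree have no common zero other than the origin.

\begin{lemma}\label{nonsimple}
If $A$ is not simple and $\Gamma\subseteq I$, then $\Gamma_z$ is finitely based.
\end{lemma}

\begin{proof}
If $A$ is commutative and associative, then $I=0$, so we exclude this case.
Choose the basis so that $\F f$ is an ideal. Since $\dim A/\F f=1$, we have
$I_z\subseteq\F[a,b]f$. The operators $L_z$, $R_z$, $L_{z^2}$ act on $\F[a,b]f$
as multiplications by three forms. Let $\Lambda$ be the unital algebra generated
by these forms. Every ideal of $G_z$ contained in $I_z$ is a $\Lambda$-module.
It is therefore enough to show that $I_z$ lies in a finite $\Lambda$-module.

Suppose that $f^2=0$. Then the elements of $G_z$ have degree at most one in $b$,
so $I_z\subseteq\F[a]f+\F[a]bf$. If $ef=fe=0$, then $A$ is commutative and
associative. Otherwise $\Lambda=\F[a]$, as required.

Suppose that $f^2\ne0$, and let $v\ne0$ be a common zero of the three forms.
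Then $vf=fv=v^2f=0$. The left annihilator of $f$ is a line different from
$\F f$, so $v^2\in\F v$. Thus $A$ is the direct sum of the ideals $\F v$ and
$\F f$, and again it is commutative and associative. Hence there is no such $v$,
and $\F[a,b]$ is a finite $\Lambda$-module.
\end{proof}

\begin{lemma}\label{simple}
If $A$ is simple and not exceptional, and $\Gamma\subseteq I$, then $\Gamma_z$
is finitely based.
\end{lemma}

\begin{proof}
Since $I_z\subseteq cV$, we may assume that $c\ne0$.

We first show that $V$ is a finite $C_z$-module. Suppose that all traces from
$\mathcal M_z$ vanish at $v\ne0$, and let $B$ be the subalgebra generated by
$v$. The multiplications by elements of $B$ generate an algebra of traceless
operators on $A$, and such an algebra is nilpotent. Since $A^2=A$, we have
$B\ne A$, so $B=\F v$. But then $L_v$ and $R_v$ act as zero on $A/B$, and $B$ is
an ideal. This contradiction proves the claim.

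Let $\partial$ be the derivation of $\F[a,b]$ that sends $a,b$ to the coordinates
of $z^2$. It acts on $V$ and on matrices coefficientwise. For $g\in G_z$, the
element $\partial g$ is the coefficient of $t$ in $g(z+tz^2)$. So $\partial$
preserves $\mathcal M_z$ and the one-variable part of every $T$-ideal.

There is a multilinear associative polynomial $\chi(y_1,\ldots,y_8)$,
skew-symmetric in $y_1,\ldots,y_4$, whose values on $\Mat_2(\F)$ are scalar and
not all zero \cite{Formanek}. Let $\mathfrak a$ be the span of its values on
$\mathcal M_z$. Each value is a scalar equal to half of its trace, so we may
regard $\mathfrak a$ as a subspace of $C_z$. It is an ideal of $C_z$, because
$$
 2\tr(m)\,\chi(y_1,\ldots,y_8)=\sum_{i=1}^4\chi(y_1,\ldots,my_i,\ldots,y_8).
$$
It is homogeneous and $\partial$-invariant. It is also nonzero: an element $v$
with $c(v)\ne0$ generates $A$, and by Burnside's theorem the specialization
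$z\mapsto v$ maps $\mathcal M_z$ onto $\Mat_2(\F)$.

The ring $C_z$ is noetherian by Lemma~\ref{hilbert}. Choose
$\gamma_1,\ldots,\gamma_l\in\Gamma_z$ that generate the $C_z$-module
$C_z\Gamma_z\subseteq V$. By the Artin--Rees lemma, there is $j$ such that
\begin{equation}\label{AR}
 \Gamma_z\cap\mathfrak a^jV\subseteq
 \mathfrak a\gamma_1+\cdots+\mathfrak a\gamma_l.
\end{equation}
The right side lies in the ideal generated by the $\gamma_i$, since
$\mathfrak a\subseteq\mathcal M_z$. It remains to prove that the image of $I_z$
in $V/\mathfrak a^jV$ is a noetherian $\F[\partial]$-module. The image of
$\Gamma_z$ is then finitely generated, and \eqref{AR} completes the proof.

Let $h$ be the greatest common divisor of the homogeneous ideal
$\mathfrak a^j\F[a,b]$. This ideal has finite codimension in $h\F[a,b]$, so it
contains $ha^n$ and $hb^n$ for large $n$. Applying $\partial$ to these two
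elements, we see that $h$ divides $\partial h$. Write $h=\prod\ell^{k_\ell}$
with nonproportional linear forms $\ell$. Then each $\ell$ divides
$\partial\ell$, and $V/hV$ embeds in $\bigoplus V/\ell^{k_\ell}V$. We may
therefore treat one $\ell$ at a time.

Choose the basis so that $\ell=b$. Since $b$ divides $\partial b$, we have
$e^2=\varepsilon e$ for some $\varepsilon\in\F$. Thus $b$ divides $c$, and
$I_z\subseteq bV$. Let $ef+fe\equiv\mu f\pmod{\F e}$. Then
$$
 \partial(a^nb^i)\equiv(n\varepsilon+i\mu)\,a^{n+1}b^i\pmod{b^{i+1}}.
$$
If $(\varepsilon,\mu)\ne(0,0)$ and $i\ge1$, the coefficient is nonzero for all
large $n$. Each $b^iV/b^{i+1}V$ with $i\ge1$ is then a finitely generated
$\F[\partial]$-module, and $bV/b^{k_\ell}V$ is noetherian.

Finally, suppose that $\varepsilon=\mu=0$. Since $\F e$ is not an ideal, we can
rescale $e$ so that $fe\equiv-ef\equiv f\pmod{\F e}$. Replacing $f$ by
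$\frac12[f,e]$, we obtain the table \eqref{E}. Here $(p,q)\ne(0,0)$ because
$\F f$ is not an ideal, and $(r-2p,q)\ne(0,0)$ because $c\ne0$. So $A$ is
exceptional, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{specht}
Let $A$ be a two-dimensional algebra over a field of characteristic zero. Then
$\var(A)$ has the Specht property if and only if $A$ is not exceptional.
\end{theorem}

\begin{proof}
By Proposition~\ref{exceptional} and Theorem~\ref{main}, it suffices to prove
the ascending chain condition for $T$-ideals of $G$ when $A$ is not exceptional.

Suppose that $A$ becomes exceptional over the algebraic closure of $\F$, with
basis $e,f$ as in \eqref{E}. The line through $e$ is the unique multiple root of
the nonzero cubic form $c$, and the line through $f$ is spanned by the
commutators. Both lines are therefore defined over $\F$, and the equation
$[f,e]=2f$ shows that $e\in A$. Rescaling $f$ by $t\ne0$ changes $(p,q,r)$ to
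$(tp,t^2q,tr)$. So $A$ is already exceptional over $\F$. Since a strictly
ascending chain of $T$-ideals stays strictly ascending under field extension,
we may assume that $\F$ is algebraically closed.

Let $\Gamma$ be a $T$-ideal of $G$. Modulo $\Gamma^{\alt}$, a multilinear element
of $\Gamma$ equals its symmetrization, which is the linearization of an element
of $\Gamma_z$. Thus $\Gamma$ is generated by $\Gamma^{\alt}$ and $\Gamma_z$.
The first of these is finitely generated by Lemma~\ref{alt}. The algebra
$G_z/I_z$ is a quotient of $z\F[z]$, so the ideal $\Gamma_z$ is generated by one
element modulo $(\Gamma\cap I)_z$. The latter space is finitely based by
Lemmas~\ref{nonsimple} and~\ref{simple}. Hence $\Gamma$ is finitely generated.
\end{proof}

\section{Polynomial identities of $Q$}

Now let $\F$ be any infinite field. Write an element of $Q$ as
$x=a_xe+b_xv+c_xw$. The multiplication table gives
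\begin{equation}\label{Q}
\begin{aligned}
 xy&=c_xc_y\,e+(b_xc_y+c_xb_y)\,v+(b_xb_y+c_xa_y)\,w,\\
 [x,y]&=(c_xa_y-a_xc_y)\,w.
\end{aligned}
\end{equation}
Define the polynomials
\begin{align*}
 s(x,u,z)&=[ux,z,z]-[uz,z,x]-[u[x,z],z],\\
 t(x,y,z)&=y[x,z]-z[x,y]-[y,z]x,
\end{align*}
and, for $n\ge1$,
\begin{align*}
 h_n(x,y,u,z)&=t\bigl([s(x,u,z),\underbrace{z,\ldots,z}_{n}],\,y,\,z\bigr),\\
 f_n&=h_n(x,y,u,z)-h_n(y,x,u,z).
\end{align*}
The polynomial $f_n$ is linear in each of $x,y,u$ and has total degree $n+6$.

\begin{prp}\label{Q-identities}
The algebra $Q$ is central simple and satisfies $f_n=0$ for all $n$.
\end{prp}

\begin{proof}
We have $[x,e]=c_xw$ and $[w,x]=a_xw$. If $a_x=c_x=0$, then $xv=b_xw$. So every
nonzero ideal contains $w$, and with it $v=wv$ and $e=ww$. The argument holds
over every extension of $\F$. Hence $Q$ is central simple.

Put $\delta(x,z)=b_xa_z-a_xb_z$. By \eqref{Q},
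$$
 [ux,z]=\bigl((b_ub_x+c_ua_x)a_z-c_uc_xc_z\bigr)w,\qquad uw=c_ue+b_uv.
$$
It follows that
\begin{align*}
 [ux,z,z]-[uz,z,x]&=\bigl(b_ua_z\delta(x,z)-c_uc_z(c_xa_z-a_xc_z)\bigr)w,\\
 [u[x,z],z]&=-c_uc_z(c_xa_z-a_xc_z)\,w.
\end{align*}
Thus $s(x,u,z)=b_ua_z\delta(x,z)w$. Moreover,
$$
 t(w,y,z)=a_z\,yw-a_y\,zw-(c_ya_z-a_yc_z)e=\delta(y,z)v.
$$
Therefore $h_n=b_ua_z^{n+1}\delta(x,z)\delta(y,z)v$, which is symmetric in $x$
and $y$.
\end{proof}

\begin{theorem}\label{three}
Over an infinite field, $f_n=0$ does not follow from the identities of $Q$ of
degree less than $n+6$. Hence $Q$ has no finite basis of identities.
\end{theorem}

\begin{proof}
Let $\varphi$ be the evaluation $x,y,u\mapsto v$, $z\mapsto e$. Consider
monomials in $x,y,u,z$ in which each of $x,y,u$ occurs at most once. By induction
on the degree, such a monomial has a nonzero value exactly when it is a single
letter or has one of the forms
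$$
 W=(\cdots((\xi\eta)z)\cdots)z,\qquad \zeta W,\qquad W\zeta,
$$
where $\{\xi,\eta,\zeta\}=\{x,y,u\}$ and $W$ may contain no factor $z$. Here
$\varphi(W)=w$ and $\varphi(\zeta W)=\varphi(W\zeta)=v$. We call $\zeta$ the
\emph{outer letter} of $\zeta W$ and of $W\zeta$.

Define a linear functional $\Phi$ on the multihomogeneous component containing
$f_n$. Set $\Phi(m)=1$ if $m$ is a monomial with nonzero value and outer letter
$y$, and set $\Phi(m)=0$ for all other monomials. In $f_n$, the monomials having
$y$ as a factor of the outermost product make up the term
$y[s(x,u,z),z,\ldots,z]$. Its value under $\varphi$ is $vw=v$. Hence
$\Phi(f_n)=1$.

Since $\F$ is infinite, the $T$-ideal generated by the identities of degree less
than $n+6$ is spanned by elements $\psi=P\,g(u_1,\ldots,u_k)$. Here $g$ is a
multihomogeneous identity of $Q$ that involves all $k$ variables and satisfies
$2\le\deg g<n+6$, the $u_i$ are monomials, and $P$ is a possibly empty product of
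multiplications by monomials. We show that $\Phi(\psi)=0$ whenever $\psi$ has the
multidegree of $f_n$.

Expanding $g$, write $\psi=\sum\alpha_im_i$ with monomials $m_i$. We may assume
that $\Phi(m_1)=1$, so that $m_1$ is $yW$ or $Wy$. Every proper submonomial of
$m_1$ of degree at least two lies inside $W$ and contains $xu$ or $ux$. We claim
that every $m_i$ with nonzero value has outer letter $y$.

If $P$ is nonempty, then in $m_1$ it is applied to a proper submonomial of degree
at least two. So the outermost operator of $P$ is multiplication by $y$, and the
claim follows. If $P$ is empty, then some $u_j$ has degree at least two, because
$\deg g<n+6$. This $u_j$ is a proper submonomial of $m_1$, so it contains $xu$ or
$ux$. Every $m_i$ contains $u_j$, and the claim follows again.

By the claim, $\Phi(\psi)v=\varphi(\psi)$. The right side is zero because $\psi$
is an identity of $Q$.
\end{proof}

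\begin{corollary}\label{least}
Over a field of characteristic zero, the least dimension of an algebra without a
finite basis of identities is three. The same is true for central simple algebras.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{main} and~\ref{three}, noting that a one-dimensional
algebra $A$ has the same identities as $A\oplus A$.
\end{proof}

Lyndon's theorem allows any finite set of operations. The argument just given
shows that Theorem~\ref{main} does not extend that far.

\begin{prp}\label{ternary}
Over a field of characteristic zero there is a two-dimensional algebra with one
bilinear and one trilinear operation that has no finite basis of identities.
\end{prp}

\begin{proof}
On the space of elements $x=a_xe+b_xf$, define
$$
 [x,y]=(b_xa_y-a_xb_y)f,\qquad x\circ y=b_xb_ye,\qquad
 \omega(x,y,u)=b_xb_yb_ue.
$$
The first two operations are the skew-symmetric and symmetric parts of a single
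product, so we may work with these three operations. For $n\ge1$ the algebra
satisfies the identity
\begin{equation}\label{omega}
 [\omega(z,z,z),\underbrace{z,\ldots,z}_{n}]\circ z
 -\omega\bigl([z\circ z,\underbrace{z,\ldots,z}_{n}],z,z\bigr)=0,
\end{equation}
since both terms equal $-a_z^{n-1}b_z^5e$. Give the three operations the weights
$0$, $2$, $3$. Rescaling $f$ shows that the weight components of an identity are
identities.

Consider monomials in $z$ of degree $n+4$ and weight $5$. Each contains $\circ$
once and $\omega$ once. Let $\lambda(m)$ be the $e$-coordinate of the value of
$m$ at $z=e+f$. Put $\Phi(m)=\lambda(m)$ if the outermost operation of $m$ is
$\circ$, and $\Phi(m)=0$ otherwise. Then $\Phi$ takes the value $-1$ on the left
side of \eqref{omega}.

Let $\psi=P\,g(u_1,\ldots,u_k)=\sum\alpha_im_i$ be a consequence of an identity
$g$ of smaller degree, written as in the proof of Theorem~\ref{three}. Now $g$ is
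also homogeneous in weight, and $P$ may involve all three operations. If $P$ is
nonempty, the $m_i$ have the same outermost operation, so $\Phi(\psi)$ is $0$ or
$\lambda(\psi)=0$.

Suppose that $P$ is empty and $\Phi(m_1)\ne0$. Some $u_j$ has degree at least
two. It does not contain $\circ$, and it cannot consist of brackets alone because
$[z,z]=0$. So $u_j$ contains $\omega$, and $\omega$ is not the outermost operation
of any $m_i$. Since brackets take values in $\F f$, we again have
$\Phi(\psi)=\lambda(\psi)=0$. Thus \eqref{omega} does not follow from identities
of smaller degree.
\end{proof}

\end{document}
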